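\documentclass[10pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Contraction properties for equations with $L^2$-drifts]{A short proof of the contraction properties for linear elliptic equations with $L^2$-drifts of negative divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of H.~Lee's theorem on the existence, uniqueness, boundedness and $L^r$-contraction properties of weak solutions to elliptic equations whose drift is square integrable and has nonpositive divergence. Existence is read off from the Riesz representation theorem, with no approximation of the equation. The other assertions follow from one inequality, obtained by testing an arbitrary weak solution against its own truncations. Dirichlet forms, semigroups, interpolation and the dual problem are not needed.
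\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $U\subset\mathbb{R}^d$ be bounded and open. The subject of this note is the problem
\begin{equation}\label{eq}
\left\{
\begin{alignedat}{2}
-\operatorname{div}(A\nabla u)+\langle B,\nabla u\rangle+(c+\alpha)u&=f-\operatorname{div}F&&\quad\text{in }U,\\
u&=0&&\quad\text{on }\partial U.
\end{alignedat}\right.
\end{equation}
Given $f\in L^1(U)$ and $F\in L^2(U,\mathbb{R}^d)$, by a \emph{weak solution with data $(f,F)$} we mean a function $u\in H^{1,2}_0(U)$ such that, for all $\varphi\in C_0^\infty(U)$,
\begin{equation}\label{weak}
\int_U\langle A\nabla u,\nabla\varphi\rangle+\big(\langle B,\nabla u\rangle+(c+\alpha)u\big)\varphi\,dx
=\int_U f\varphi+\langle F,\nabla\varphi\rangle\,dx.
\end{equation}

The classical theory \cite{S65,T73} treats, for $d\ge3$, coefficients $B\in L^d$ and $c\in L^{d/2}$. If $B$ is only in $L^2$, the left side of \eqref{weak} need not be a bounded form on $H^{1,2}_0(U)$, and one cannot simply take $\varphi=u$. Divergence-free drifts in $L^2$ are studied in \cite{Z04,K07,FS18}, and drifts with $\operatorname{div}B\le0$ in \cite{KT20}. Lee \cite{L24} obtained well-posedness, together with contraction estimates in every $L^r(U)$, under the following hypothesis.

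\medskip\noindent
{\bf (A)} {\it The set $U\subset\mathbb{R}^d$, $d\ge2$, is bounded and open. The matrix $A$, not necessarily symmetric, has entries in $L^\infty(U)$, and there is $\lambda>0$ with $\langle A(x)\xi,\xi\rangle\ge\lambda\|\xi\|^2$ for $x\in U$, $\xi\in\mathbb{R}^d$. The drift $B$ lies in $L^2(U,\mathbb{R}^d)$ and
\begin{equation}\label{div}
\int_U\langle B,\nabla\psi\rangle\,dx\ge0\quad\text{whenever }0\le\psi\in C_0^\infty(U).
\end{equation}
Finally, $\alpha\ge0$ is a constant and $0\le c\in L^{2_*}(U)$. Here $2_*=\frac{2d}{d+2}$ for $d\ge3$, while for $d=2$ a number $2_*\in(1,2)$ is fixed once and for all.}

\begin{theorem}[{\cite[Theorem 1.1]{L24}}]\label{main}
Under {\bf (A)}, the following statements are true.
\begin{itemize}
\item[(i)] {\bf (Existence, uniqueness and boundedness).}
For $f\in L^{2_*}(U)$ and $F\in L^2(U,\mathbb{R}^d)$, problem \eqref{eq} has exactly one weak solution $u$, and
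\begin{equation}\label{energy}
\|u\|_{H^{1,2}_0(U)}\le C_1\big(\|f\|_{L^{2_*}(U)}+\|F\|_{L^2(U)}\big),\qquad C_1=C_1(\lambda,d,|U|).
\end{equation}
If also $f\in L^q(U)$ and $F\in L^{2q}(U,\mathbb{R}^d)$ for some $q\in(d/2,\infty)$, then
\begin{equation}\label{sup}
\|u\|_{L^\infty(U)}\le C_2\big(\|f\|_{L^q(U)}+\|F\|_{L^{2q}(U)}\big),\qquad C_2=C_2(\lambda,d,q,|U|).
\end{equation}
\item[(ii)] {\bf (Contraction properties).}
Suppose that $\alpha>0$, $r\in[1,\infty]$ and $q\in(d/2,\infty)$. For $f\in L^r(U)\cap L^{2_*}(U)$ and $F\in L^{2q}(U,\mathbb{R}^d)$, the solution belongs to $L^r(U)$ and
\begin{equation}\label{contr}
\|u\|_{L^r(U)}\le\alpha^{-1}\|f\|_{L^r(U)}+C_2|U|^{1/r}\|F\|_{L^{2q}(U)}.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{L24}, a solution is produced by solving regularized equations on subdomains, and it is bounded by Moser's iteration. Uniqueness is deduced, as in \cite{K07,KT20}, from the existence of bounded solutions to the dual problem. For (ii), a sub-Markovian resolvent on $L^1(U)$ is built from a Dirichlet form and the Lumer--Phillips theorem, extended to $L^r(U)$ by Riesz--Thorin interpolation, and identified with the solution operator. Later work keeps to this route: the contraction estimates of \cite{L25} are derived from those of \cite{L24}, and their improvement in \cite{L26} again uses the resolvent of a Dirichlet form.

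Our proof replaces these steps by two observations. First, the left side of \eqref{weak} is continuous in $u$ for each smooth $\varphi$, and it is coercive on $C_0^\infty(U)$. This already gives existence and \eqref{energy}. Second, the lower-order terms are integrable for every $u\in H_0^{1,2}(U)$, so bounded truncations of \emph{any} weak solution are legitimate test functions, and by \eqref{div} the drift can then be discarded. The resulting inequality (Lemma \ref{key}) gives boundedness, uniqueness and the contraction properties for all $r$.

The individual devices are not new, and our contribution is only to show that they suffice for the whole theorem. The existence argument is the proof of J.-L.~Lions' variant of the Lax--Milgram theorem \cite[Chapter III]{Li61}. The use of truncations to prove uniqueness for divergence-free $L^2$-drifts is found in Zhikov's work \cite{Z04} (see also \cite{FS18}), and Chernobai and Shilkin \cite{CS22} test with two-level truncations like ours for drifts in a weak Morrey space. The level-set argument for \eqref{sup} is Stampacchia's \cite{S65}. The passage from truncated $L^1$-norms to $L^r$-norms is familiar from Brezis and Strauss \cite{BS73} and B\'enilan and Crandall \cite{BC91}.

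The method also gives $L^1$-stability. The following is a version of \cite[Corollary 1.2]{L24} in which the sign conditions on the perturbed coefficients are stated explicitly.

\begin{corollary}[\bf $L^1$-stability]\label{stab}
Let $(A,B,c)$ and $(\widetilde A,\widetilde B,\widetilde c)$ satisfy {\bf (A)} with the same $U$, $\lambda$ and $\alpha>0$. Let $u$ and $\widetilde u$ be weak solutions of the respective problems, with data $(f,F)$ and $(\widetilde f,\widetilde F)$ in $L^1(U)\times L^2(U,\mathbb{R}^d)$. Then
$$
\|\widetilde u-u\|_{L^1(U)}\le\alpha^{-1}\|g\|_{L^1(U)}+C_1|U|^{1/2}\|G\|_{L^2(U)},
$$
where $g=\widetilde f-f-\langle\widetilde B-B,\nabla u\rangle-(\widetilde c-c)u$ and $G=\widetilde F-F-(\widetilde A-A)\nabla u$.
\end{corollary}

Section \ref{sec2} fixes notation and recalls two textbook facts about Sobolev functions. A solution is constructed in Section \ref{sec3}, and arbitrary solutions are estimated in Section \ref{sec4}. Section \ref{sec5} puts the pieces together.

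\section{Framework}\label{sec2}
\noindent
From now on {\bf (A)} is in force. We write $|E|$ for the Lebesgue measure of $E$, $t^+=\max\{t,0\}$, and $\|\cdot\|_p$ for the $L^p(U)$-norm of a function or vector field. The space $H:=H^{1,2}_0(U)$ is the closure of $C_0^\infty(U)$ in $H^{1,2}(U)$, normed by $(\|v\|_2^2+\|\nabla v\|_2^2)^{1/2}$.

The first fact is Sobolev's inequality (\cite[Theorem 7.10]{GT} combined with H\"older's inequality): if $2\le s<\infty$ and $\frac1s\ge\frac12-\frac1d$, then
\begin{equation}\label{sob}
\|v\|_s\le N_s\|\nabla v\|_2\quad\text{for all }v\in H,
\end{equation}
where $N_s$ depends only on $s$, $d$ and $|U|$. It applies to $s=2$, so $H$ is a Hilbert space for the inner product $(v,w):=\int_U\langle\nabla v,\nabla w\rangle\,dx$. It also applies to the conjugate exponent $2^*$ of $2_*$, so
\begin{equation}\label{lower}
\|\langle B,\nabla u\rangle\|_1+\|(c+\alpha)u\|_1\le\big(\|B\|_2+N_{2^*}\|c+\alpha\|_{2_*}\big)\|\nabla u\|_2\quad\text{for all }u\in H.
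\end{equation}
Denote the left and right sides of \eqref{weak} by $\mathcal{E}(u,\varphi)$ and $\ell(\varphi)$. By \eqref{lower}, they are defined for all $u\in H$ and $\varphi\in H\cap L^\infty(U)$, and $\mathcal{E}(\cdot,\varphi)$ is continuous on $H$ for each such $\varphi$.

The second fact is the chain rule \cite[Theorem 7.8]{GT} for the truncations
$$
T_{k,h}(t):=\operatorname{sgn}(t)\min\{(|t|-k)^+,h\},\qquad k\ge0,\ h>0.
$$
It says that, for $u\in H$, the function $T_{k,h}(u)$ is weakly differentiable with
\begin{equation}\label{chain}
\nabla T_{k,h}(u)=1_{\{k<|u|<k+h\}}\nabla u\quad\text{a.e.}
\end{equation}

\section{Constructing a weak solution}\label{sec3}

\begin{proposition}\label{exist}
For $f\in L^{2_*}(U)$ and $F\in L^2(U,\mathbb{R}^d)$, there is a weak solution with data $(f,F)$ that satisfies \eqref{energy}.
\end{proposition}

\begin{proof}
The Riesz representation theorem gives a linear map $R:C_0^\infty(U)\to H$ with $\mathcal{E}(w,\varphi)=(w,R\varphi)$ for all $w\in H$ and $\varphi\in C_0^\infty(U)$. By \eqref{div} with $\psi=\varphi^2/2$,
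$$
\lambda\|\nabla\varphi\|_2^2\le\mathcal{E}(\varphi,\varphi)=(\varphi,R\varphi)\le\|\nabla\varphi\|_2\|\nabla R\varphi\|_2 .
$$
Setting $M:=\lambda^{-1}(N_{2^*}\|f\|_{2_*}+\|F\|_2)$, we obtain
$$
|\ell(\varphi)|\le\lambda M\|\nabla\varphi\|_2\le M\|\nabla R\varphi\|_2 .
$$
Hence $R\varphi\mapsto\ell(\varphi)$ is a well-defined linear functional of norm at most $M$ on the range of $R$. The Riesz theorem, applied in the closure of this range, yields $u\in H$ with $\|\nabla u\|_2\le M$ and $\ell(\varphi)=(u,R\varphi)=\mathcal{E}(u,\varphi)$ for all $\varphi\in C_0^\infty(U)$. Thus $u$ is a weak solution, and \eqref{energy} holds with $C_1=\lambda^{-1}(1+N_2)(1+N_{2^*})$.
\end{proof}

\section{Boundedness and contraction properties of weak solutions}\label{sec4}
\noindent
Throughout this section, $u$ is an arbitrary weak solution with data $f\in L^1(U)$ and $F\in L^2(U,\mathbb{R}^d)$.

\begin{lemma}\label{key}
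For $k\ge0$ and $h>0$, the function $v=T_{k,h}(u)$ belongs to $H$ and
\begin{equation}\label{trunc}
\lambda\|\nabla v\|_2^2+\alpha\int_U|u||v|\,dx\le\int_U fv+\langle F,\nabla v\rangle\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Choose $u_n\in C_0^\infty(U)$ with $u_n\to u$ in $H$ and a.e. Mollifying $T_{k,h}$ with even nonnegative kernels, we get smooth odd functions $\theta_n$ with $|\theta_n|\le h$, $0\le\theta_n'\le1$ and $\theta_n\to T_{k,h}$ uniformly. The functions $v_n:=\theta_n(u_n)\in C_0^\infty(U)$ are bounded in $H$, satisfy $|v_n|\le h$, and converge to $v$ a.e. Hence $v\in H$ and $v_n\to v$ weakly in $H$. Let $n\to\infty$ in $\mathcal{E}(u,v_n)=\ell(v_n)$. The terms containing $\nabla v_n$ converge by weak convergence, and the others by dominated convergence, in view of \eqref{lower} and $f\in L^1(U)$. Therefore
\begin{equation}\label{tested}
\mathcal{E}(u,v)=\ell(v).
\end{equation}

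Next, $\psi_n:=\int_0^{u_n}\theta_n(t)\,dt$ is a nonnegative function in $C_0^\infty(U)$ with $\nabla\psi_n=v_n\nabla u_n$. Since $v_nB\to vB$ and $\nabla u_n\to\nabla u$ in $L^2(U,\mathbb{R}^d)$, condition \eqref{div} gives
$$
\int_U\langle B,\nabla u\rangle v\,dx=\lim_{n\to\infty}\int_U\langle B,\nabla\psi_n\rangle\,dx\ge0.
$$
Finally, $uv=|u||v|$, $c\ge0$, and $\langle A\nabla u,\nabla v\rangle=\langle A\nabla v,\nabla v\rangle$ by \eqref{chain}. So \eqref{tested} implies \eqref{trunc}.
\end{proof}

The first term in \eqref{trunc} gives boundedness, and the second gives the contraction properties.

\begin{proposition}\label{bound}
If $f\in L^q(U)$ and $F\in L^{2q}(U,\mathbb{R}^d)$ with $q\in(d/2,\infty)$, then \eqref{sup} holds.
\end{proposition}

\begin{proof}
Define $p$ by $\frac1p=\frac12-\frac1{2q}$. As $\frac1p>\frac12-\frac1d$, we can fix $s=s(d,q)>p$ for which \eqref{sob} holds. Put $m(k):=|\{|u|>k\}|$ and $v=T_{k,h}(u)$. Both $v$ and $\nabla v$ vanish a.e.\ outside $\{|u|>k\}$, so \eqref{trunc} and H\"older's inequality give
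$$
\lambda\|\nabla v\|_2^2\le\big(\|f\|_q\|v\|_p+\|F\|_{2q}\|\nabla v\|_2\big)m(k)^{1/p}
\le\big(N_p\|f\|_q+\|F\|_{2q}\big)\|\nabla v\|_2\,m(k)^{1/p}.
$$
Take any $K>K_0:=\lambda^{-1}N_s(N_p\|f\|_q+\|F\|_{2q})$. Since $|v|=h$ on $\{|u|>k+h\}$,
$$
h\,m(k+h)^{1/s}\le\|v\|_s\le N_s\|\nabla v\|_2\le K\,m(k)^{1/p}\qquad(k\ge0,\ h>0).
$$
Let $\delta:=\frac1p-\frac1s>0$. For $\mu>0$, the choice $h=2K\mu^\delta$ shows that
$$
m(k)\le\mu\quad\Longrightarrow\quad m(k+2K\mu^\delta)\le2^{-s}\mu\le\mu/2.
$$
Start from $m(0)\le|U|$ and apply this with $\mu=2^{-j}|U|$, $j=0,1,2,\dots$. As $m$ is nonincreasing, it vanishes at the sum of all the increments. In other words,
$$
\|u\|_\infty\le\sum_{j=0}^\infty2K\big(2^{-j}|U|\big)^\delta=\frac{2K|U|^\delta}{1-2^{-\delta}}.
$$
Letting $K\downarrow K_0$ proves \eqref{sup} with $C_2=2\lambda^{-1}N_s(1+N_p)|U|^\delta/(1-2^{-\delta})$.
\end{proof}

\begin{proposition}\label{contraction}
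If $\alpha>0$, $F=0$ and $f\in L^r(U)$ with $r\in[1,\infty]$, then $\alpha\|u\|_r\le\|f\|_r$.
\end{proposition}

\begin{proof}
Let $t\ge0$ and $E:=\{\alpha|u|>t\}$. By \eqref{trunc} with $k=t/\alpha$,
$$
\int_U\big(\alpha|u|-|f|\big)\,\frac{|T_{k,h}(u)|}{h}\,dx\le0.
$$
The fraction lies in $[0,1]$ and tends to $1_E$ as $h\downarrow0$, so $\int_E\alpha|u|\,dx\le\int_E|f|\,dx$. Subtracting $t|E|$ from both sides, we find
\begin{equation}\label{major}
\int_U(\alpha|u|-t)^+dx\le\int_U(|f|-t)^+dx\quad\text{for all }t\ge0.
\end{equation}
For $r=1$ take $t=0$, and for $r=\infty$ take $t=\|f\|_\infty$. For $1<r<\infty$, multiply \eqref{major} by $r(r-1)t^{r-2}$ and integrate over $t>0$, using Tonelli's theorem and the identity $r(r-1)\int_0^\infty(a-t)^+t^{r-2}\,dt=a^r$ for $a\ge0$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(i) Proposition \ref{exist} gives existence and \eqref{energy}, and Proposition \ref{bound} gives \eqref{sup}. The difference of two solutions with the same data is a weak solution with data $(0,0)$, so it vanishes by Proposition \ref{bound}.

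(ii) Let $w$ be the weak solution with data $(0,F)$. Then $u-w$ is a weak solution with data $(f,0)$, and Propositions \ref{contraction} and \ref{bound} yield
\[
\|u\|_r\le\|u-w\|_r+|U|^{1/r}\|w\|_\infty\le\alpha^{-1}\|f\|_r+C_2|U|^{1/r}\|F\|_{2q}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{stab}]
We have $g\in L^1(U)$ by \eqref{lower}, and $G\in L^2(U,\mathbb{R}^d)$. Subtracting the two equations shows that $z:=\widetilde u-u$ is a weak solution with coefficients $(\widetilde A,\widetilde B,\widetilde c)$ and data $(g,G)$. Let $w$ be the weak solution with these coefficients and data $(0,G)$. Proposition \ref{contraction} and \eqref{energy} give
\[
\|z\|_1\le\|z-w\|_1+|U|^{1/2}\|w\|_2\le\alpha^{-1}\|g\|_1+C_1|U|^{1/2}\|G\|_2.\qedhere
\]
\end{proof}

\end{document}
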